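# A short computation of the bordered Floer trimodule of the pair of pants times a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanselman computed the bordered Heegaard Floer trimodule of $P\times S^1$, where $P$ is the pair of pants. We give a short proof of his theorem in which the only holomorphic curves counted directly are convex polygons in a disc. The structure relations then determine the trimodule up to a single coefficient, and one Dehn filling determines that coefficient.

## 1. Introduction

We work over $\mathbb F_2$. The torus algebra $\mathcal A$ has orthogonal idempotents $\iota_0,\iota_1$. It is generated by $\rho_1,\rho_3\in\iota_0\mathcal A\iota_1$ and $\rho_2\in\iota_1\mathcal A\iota_0$, subject to $\rho_2\rho_1=\rho_3\rho_2=0$. We write $\rho_{12}=\rho_1\rho_2$, $\rho_{23}=\rho_2\rho_3$ and $\rho_{123}=\rho_1\rho_2\rho_3$.

The letters $\rho,\sigma,\tau$ name the three boundary tori of $P\times S^1$ and the corresponding factors of $\mathcal A^{\otimes3}$. The letter $\kappa$ stands for any one of them. We give $P\times S^1$ Hanselman's arced bordered structure, recalled in §2.

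**Theorem** (Hanselman [H, Theorem 1]). *The middle summand of the type D trimodule of $P\times S^1$ is homotopy equivalent to the type D structure with five generators $v,w,x,y,z$ and differential*

$$
\begin{aligned}
\delta v&=\rho_3\,x+\tau_3\,z+\theta\tau_{123}\,y,\\
\delta w&=\rho_3\sigma_{12}\,x+\theta\tau_1\,y,\\
\delta x&=\rho_2\sigma_{12}\,v+\rho_2\,w+\sigma_1\tau_3\,y,\\
\delta y&=\sigma_2\tau_2\,x+\rho_2\sigma_2\,z,\\
\delta z&=\tau_2\,w+\rho_3\sigma_1\,y,
\end{aligned}\tag{1}
$$

*where $\theta=\rho_1\sigma_3+\rho_{123}\sigma_{123}$.*

### Previous work

This trimodule is the basic building block in Hanselman's algorithm for $\widehat{HF}$ of graph manifolds. To my knowledge, his is the only proof in the literature. Hanselman and Watson [HW] take the theorem as input. Zemke's pair-of-pants bimodules [Z] belong to a different theory, over a different algebra.

Hanselman passes by a finger move to a diagram with seven generators and tabulates 57 candidate domains. He imposes five conditions on the complex structure and analyses six annuli using conformal moduli and neck pinching. He then treats sixteen pairs of a domain and a chord sequence case by case.

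### What is new

The statement is Hanselman's, and the contribution here is the proof. It needs no finger move, no analysis of annuli, no pinching, and no condition on the complex structure of the Heegaard surface. It has four steps.

1. Two corner equations and a parity argument restrict the possible arrows (§3).
2. Polygons and $\delta^2=0$ determine the annulus counts up to one parameter, which will turn out to be a change of basis (§4).
3. One formula accounts for all curves with a chord $\kappa_{123}$. This gives (1) with $\theta=\rho_1\sigma_3+\lambda\rho_{123}\sigma_{123}$ for some $\lambda\in\mathbb F_2$ (§5).
4. Filling the torus $\tau$ gives the identity bimodule, which forces $\lambda=1$ (§6).

Several techniques are borrowed. The diagram, the counting of polygons, and the idea of using type A relations for long chords are in [H]. Forcing arrows by $\delta^2=0$ is familiar from [LOT3]. Hanselman uses that device, together with a filling test, in his separate computation of the self-gluing bimodule, which is not treated here.

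No result of [H] is used. We assume the foundations of bordered Floer theory and the invariants of the solid torus and the identity cobordism.

## 2. The diagram and the standard facts

### 2.1 The diagram

Let $N\subset P$ be a regular neighbourhood of a tripod with one foot on each boundary circle. Let $C\subset S^1$ be a short interval about $0$. Drilling $N\times C$ out of $P\times S^1$ leaves a genus-three handlebody.

This handlebody has a meridian disc $(P\setminus N)\times\{0\}$, with boundary $\beta_2$. It has two more of the form $\gamma\times(S^1\setminus C)$, for disjoint arcs $\gamma\subset N$ from $\tau$ to $\rho$ and from $\tau$ to $\sigma$. Their boundaries are $\beta_1$ and $\beta_3$.

On each boundary torus, take a base circle and a fibre, both missing the drilled part, as $\alpha$-curves. On $\tau$, push part of the fibre across $\beta_1$, so that it crosses the base circle in the strip over $N$ between $\beta_1$ and $\beta_3$. Puncture the boundary of the handlebody at the three $\alpha$–$\alpha$ crossings to obtain $\Sigma$. The *basepoint tripod* joins the punctures through one horizontal face of $N\times C$ and misses all the curves.

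This is the diagram $\mathcal H$ that defines the bordered structure in [H, §3.1], before the finger move made there. We keep Hanselman's names $a,\dots,i$ for the intersection points.

Cutting $\Sigma$ along the $\alpha$-arcs and the basepoint tripod gives a disc $\Delta$. Its oriented boundary is the concatenation of these three rows:

$$
\begin{array}{cccccccc}
*&[f^+]&\rho_1&[a^-]&\rho_2&[f^-]&\rho_3&[a^+]\\
*&[b^+e^+d^+]&\tau_1&[h^-c^-]&\tau_2&[d^-e^-b^-]&\tau_3&[c^+h^+]\\
*&[i^+]&\sigma_1&[g^-]&\sigma_2&[i^-]&\sigma_3&[g^+]
\end{array}\tag{2}
$$

Each $*$ is a side of the tripod. Each bracket is a side of an $\alpha$-arc, with its intersection points listed in order. In row $\kappa$, the first and third brackets are glued to form $\alpha_2^\kappa$, and the other two form $\alpha_1^\kappa$. The base circles are $\alpha_1^\rho,\alpha_2^\sigma,\alpha_1^\tau$.

The $\beta$-circles become nine disjoint arcs in $\Delta$:

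$$
\beta_1:\ a^+b^+,\ b^-c^+,\ c^-d^-,\ d^+a^-;\qquad
\beta_2:\ f^-e^+,\ e^-g^-,\ g^+f^+;\qquad
\beta_3:\ h^+i^+,\ i^-h^-.
$$

Apart from the pieces containing $*$, there are seven regions.

| Region | Chords | $\beta$-sides |
|---|---|---|
| $R_1$ | $\rho_3$ | $a^+b^+,\ e^+f^-$ |
| $R_2$ | $\rho_2$ | $f^-e^+,\ d^+a^-$ |
| $R_3$ | $\rho_1,\tau_1,\sigma_3$ | $a^-d^+,\ h^-i^-,\ g^+f^+$ |
| $R_4$ | $\tau_3$ | $c^+b^-$ |
| $R_5$ | $\tau_2$ | $d^-c^-$ |
| $R_6$ | $\sigma_2$ | $i^-h^-,\ c^-d^-,\ e^-g^-$ |
| $R_7$ | $\sigma_1$ | $g^-e^-,\ b^-c^+,\ h^+i^+$ |

Every region meets $\partial\Sigma$. So $\mathcal H$ is provincially admissible, and a domain is determined by its chords.

A generator of the middle summand occupies exactly one $\alpha$-arc at each boundary. Its idempotent there is $\iota_1$ for $\alpha_1^\kappa$ and $\iota_0$ for $\alpha_2^\kappa$. There are five such generators.

| Generator | $v=bfi$ | $w=dfi$ | $x=aei$ | $z=cfi$ | $y=agh$ |
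|---|---|---|---|---|---|
| Idempotent at $\rho,\sigma,\tau$ | $000$ | $000$ | $100$ | $001$ | $111$ |

### 2.2 The facts used

Fix any complex structure on $\Sigma$. On $\Sigma\times[0,1]\times\mathbb R$, use a sufficiently small generic perturbation of the product structure.

Starting at the basepoint, the boundary circle $\kappa$ runs through $\kappa_3,\kappa_2,\kappa_1$ in that order. We call these three chords *short*, and we call $\kappa_{123}$ *long*.

A *list* $L$ consists of a sequence of chords at each boundary. Let $|L|$ be its number of chords, and let $\langle L\rangle\in\mathcal A^{\otimes3}$ be their ordered product. Let $n(L)_{XY}$ be the mod 2 number of rigid embedded holomorphic curves from $X$ to $Y$ that avoid the basepoint and have these sequences of chords. No order is imposed between chords at different boundaries. We regard $n(L)$ as a matrix.

We use four facts from [LOT1, Chapters 5–7] and [LOT2, §§5–7].

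**(F1) Differential.** The coefficient of $Y$ in $\delta X$ is $\sum_L n(L)_{XY}\,\iota(X)\langle L\rangle\iota(Y)$, and $\delta^2=0$.

**(F2) Index.** The source $S$ of a counted curve has no closed components. If $B$ is its domain and $\mathfrak e$ denotes Euler measure, then
$$3-\chi(S)+2\mathfrak e(B)+|L|=1.$$

**(F3) Type A relation.** For every list $L$,
$$\sum_{L=L'L''}n(L')\,n(L'')=\sum_{\bar L}n(\bar L).$$
On the left, each of the three sequences is cut into an initial and a final part, possibly empty. On the right, $\bar L$ is obtained by merging two consecutive chords of one sequence, the first of which ends where the second begins.

**(F4) Invariance and pairing.** Heegaard moves preserve the homotopy type. Gluing two provincially admissible diagrams corresponds to the box tensor product, provided one of them has no nonzero nonnegative periodic domain that avoids its unglued boundary [LOT2, Theorem 11].

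As usual, the statements for three boundaries come from those for one or two by cutting along basepoint arcs. In particular, (F3) is the $A_\infty$ relation for $\widehat{CFA}$ of the cut diagram, summed over all interleavings of the three sequences. The terms that merge chords at different boundaries cancel in pairs.

A chord can occur only when it starts on the currently occupied $\alpha$-arc, and the arc at its end is then occupied. For short and long chords, these two arcs match the idempotents of the algebra element. For $\kappa_{12}$ and $\kappa_{23}$, the initial arc does not match. Hence only short and long chords contribute to (F1). Compare [L, Proposition 2.1].

## 3. The possible arrows

An *arrow* $X\to Y$ is a monomial in the coefficient of $Y$ in $\delta X$. Consider a curve contributing such a monomial. Let $r_j,s_j,t_j\in\{0,1\}$ be the multiplicities of its domain along $\rho_j,\sigma_j,\tau_j$. The region $R_3$ gives

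$$r_1=t_1=s_3.\tag{3}$$

Write $[\,\cdot\,]$ for the truth value of a statement. The corner condition at an intersection point $p$ says that the jumps in multiplicity along $\partial\Delta$ at $p^+$ and $p^-$ sum to $[p\in X]-[p\in Y]$. At $b$ and $c$ it reads

$$r_3+t_3-s_1=[X=v]-[Y=v],\tag{4}$$

$$t_2-t_3+s_1-s_2=[X=z]-[Y=z].\tag{5}$$

A polygon with $k$ $\beta$-sides and $m$ short chords has $2\mathfrak e+m=2-k$. So (F2) and the table of regions give

$$\chi(S)=2+t_2+t_3-s_1-s_2-s_3-2\cdot\#\{\text{long chords}\}.\tag{6}$$

Each generator defines a bijection from $(\beta_1,\beta_2,\beta_3)$ to the three boundaries. It is $(\tau,\rho,\sigma)$ for $v,w,z$, it is $(\rho,\sigma,\tau)$ for $y$, and it is $(\rho,\tau,\sigma)$ for $x$.

The boundary of $S$ consists of one path on each $\beta$-circle and one path along the $\alpha$-arcs and chords of each $\kappa$. Its components therefore correspond to the cycles of the permutation by which the bijections of $X$ and $Y$ differ. It follows that $\chi(S)\equiv1+[X=x]+[Y=x]\pmod 2$. Combining this with (5) and (6) gives

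$$s_3+[X\in\{x,z\}]+[Y\in\{x,z\}]\equiv1\pmod2.\tag{7}$$

**Lemma 1.** *Every monomial contributed by a curve is of one of the following two kinds.*

*First kind ($s_3=0$):*

| | $U=v$ | $U=w$ | $U=y$ |
|---|---|---|---|
| $U\to x$ | $\rho_3$ | $\rho_3\sigma_{12}$ | $\sigma_2\tau_2$ |
| $x\to U$ | $\rho_2\sigma_{12}$ | $\rho_2$ | $\sigma_1\tau_3$ |
| $U\to z$ | $\tau_3$ | $\sigma_{12}\tau_3$ | $\rho_2\sigma_2$ |
| $z\to U$ | $\sigma_{12}\tau_2$ | $\tau_2$ | $\rho_3\sigma_1$ |

*Second kind ($s_3=1$):*

$$
\begin{aligned}
v\to y:&\quad \rho_{123}\sigma_3\tau_1,\quad \rho_1\sigma_3\tau_{123},\quad \rho_{123}\sigma_{123}\tau_{123};\\
w\to y:&\quad \rho_1\sigma_3\tau_1,\quad \rho_1\sigma_{123}\tau_{123},\quad \rho_{123}\sigma_{123}\tau_1.
\end{aligned}
$$

*Proof.* Suppose $s_3=0$. By (3), the monomial involves none of $\rho_1,\tau_1,\sigma_3$. By (7), exactly one end of the arrow lies in $\{x,z\}$.

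If that end is $x$, the idempotents determine the monomial up to one optional factor. The factor is $\sigma_{12}$ when the other end is $v$ or $w$, and $\rho_{23}$ when it is $y$. Equation (4) decides whether it is present, and this gives the first two rows. The same argument with $\rho$ and $\tau$ exchanged gives the rows for $z$.

Suppose $s_3=1$. By (3), the $\rho$- and $\tau$-labels begin with $1$, and the $\sigma$-label ends with $3$. The idempotents then force $X\in\{v,w\}$ and $Y=y$. So the labels lie in $\{\rho_1,\rho_{123}\}$, $\{\sigma_3,\sigma_{123}\}$ and $\{\tau_1,\tau_{123}\}$. Equation (4) becomes $r_3+t_3=s_1+[X=v]$, whose solutions are the six listed. ∎

## 4. Short chords

The following unions of regions are convex polygons in $\Delta$. Their $\alpha$-sides, in which we include the chords, run from the initial generator to the final one.

| Polygon | Arrow | Monomial |
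|---|---|---|
| $R_1$ | $v\to x$ | $\rho_3$ |
| $R_2$ | $x\to w$ | $\rho_2$ |
| $R_4$ | $v\to z$ | $\tau_3$ |
| $R_5$ | $z\to w$ | $\tau_2$ |
| $R_4+R_7$ | $x\to y$ | $\sigma_1\tau_3$ |
| $R_5+R_6$ | $y\to x$ | $\sigma_2\tau_2$ |
| $R_3$ | $w\to y$ | $\rho_1\sigma_3\tau_1$ |
| $R_3+\dots+R_7$ | $w\to y$ | $\rho_1\sigma_{123}\tau_{123}$ |
| $R_1+R_2+R_3$ | $v\to y$ | $\rho_{123}\sigma_3\tau_1$ |
| $R_1+\dots+R_7$ | $v\to y$ | $\rho_{123}\sigma_{123}\tau_{123}$ |

**Lemma 2.** *Each of these polygons $Q$, with the list of short chords along its boundary, has count $1$.*

*Proof.* This is the standard polygon count. Let $Q$ have $k$ $\beta$-sides. By (F2), $\chi(S)=4-k$. This is also the number of boundary circles of $S$, so $S$ is a union of discs.

First use the product complex structure. The $3-k$ discs without chords have zero domain and are trivial strips. The remaining disc has the same Euler measure as $Q$. By Riemann–Hurwitz, its projection to $\Sigma$ is unbranched and has convex corners. Its $\alpha$-sides are then dictated by the chords, and it covers each region of $Q$ once. Thus it is $Q$.

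Identify both $Q$ and the strip $[0,1]\times\mathbb R$ with the upper half-plane, with the ends of the strip at $0$ and $\infty$. The corners of $Q$ become alternating real points $\xi_1<\eta_1<\dots<\xi_k<\eta_k$. The required branched cover of the strip is a real multiple of $\prod_j(\zeta-\xi_j)/(\zeta-\eta_j)$. It exists and is unique up to translation of the strip.

The resulting curve is embedded, because the interior of $Q$ embeds in $\Sigma\setminus\boldsymbol\alpha$ and each side maps monotonically to $\mathbb R$. It is regular, because its normal operator has positive index on a line bundle over a disc.

There are no degenerate curves in this class. A boundary bubble would cover the basepoint, and the chords can be neither subdivided nor merged. Every nonconstant level of a broken curve is a union of discs, so it has index at least $1$ by Riemann–Hurwitz. The count is therefore unchanged by a small perturbation. ∎

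Arrows of the first kind involve no long chord. By Lemmas 1 and 2,

$$
\begin{aligned}
\delta v&=\rho_3x+\tau_3z+Vy,\\
\delta w&=\mu_1\rho_3\sigma_{12}x+\mu_2\sigma_{12}\tau_3z+Wy,\\
\delta x&=\mu_3\rho_2\sigma_{12}v+\rho_2w+\sigma_1\tau_3y,\\
\delta z&=\mu_4\sigma_{12}\tau_2v+\tau_2w+\mu_5\rho_3\sigma_1y,\\
\delta y&=\sigma_2\tau_2x+\mu_6\rho_2\sigma_2z,
\end{aligned}\tag{8}
$$

where $\mu_j\in\mathbb F_2$, and $V,W$ are sums of monomials of the second kind.

The entries $v\to y$, $y\to w$, $x\to x$, $z\to z$ and $x\to z$ of $\delta^2=0$ give, in that order,

$$\mu_5=1,\qquad\mu_6=1,\qquad\mu_1=\mu_3,\qquad\mu_2=\mu_4,\qquad\mu_2+\mu_3=\mu_6.$$

So there is $\varepsilon\in\mathbb F_2$ with

$$\mu_1=\mu_3=1+\varepsilon,\qquad\mu_2=\mu_4=\varepsilon,\qquad\mu_5=\mu_6=1.\tag{9}$$

For $I\subset\{\rho,\sigma,\tau\}$, let $\delta_I,V_I,W_I$ be the parts of $\delta,V,W$ contributed by lists that have long chords only at boundaries in $I$.

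No curve with only short chords contributes $\rho_1\sigma_3\tau_{123}$ to $V$. Its source would have one boundary circle, whereas (6) gives $\chi(S)=3$. Lemma 2 gives the short-chord counts for four of the other five monomials of the second kind. Writing $\lambda_0$ for the remaining count, we have

$$
\begin{aligned}
V_\varnothing&=\rho_{123}(\sigma_3\tau_1+\sigma_{123}\tau_{123}),\\
W_\varnothing&=\rho_1(\sigma_3\tau_1+\sigma_{123}\tau_{123})+\lambda_0\,\rho_{123}\sigma_{123}\tau_1.
\end{aligned}\tag{10}
$$

## 5. Long chords

Allowing the long chord at $\kappa$ adds one term for each path of three arrows whose $\kappa$-labels are $\kappa_3,\kappa_2,\kappa_1$, in that order.

**Lemma 3.** *Let $\kappa\notin I$. Let $D_j$ be the coefficient of $\kappa_j$ in $\delta_I$, regarded as a matrix over the other two algebras. Then*
$$\delta_{I\cup\{\kappa\}}=\delta_I+\kappa_{123}\,D_3D_2D_1.$$

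*Proof.* For a sequence $\ell$ of $\kappa$-chords, define a matrix $F(\ell)$ as follows. Take all lists $L$ whose $\kappa$-sequence is $\ell$ and whose other chords are short, or long at a boundary in $I$. Sum their matrices $n(L)$, each weighted by the product of those other chords. Put

$$D_0=F(\varnothing),\qquad H=F(\kappa_3,\kappa_{12}),\qquad H'=F(\kappa_2,\kappa_1).$$

We have $D_j=F(\kappa_j)$, and we must show that $F(\kappa_{123})=D_3D_2D_1$. By Lemma 1, every arrow with $\kappa$-label $\kappa_1$ or $\kappa_{123}$ ends at $y$. So it suffices to compare column $y$.

In a sequence with nonzero product, no chord ends where the next begins. Thus, when we sum (F3) with the weights above, merging occurs only at $\kappa$. The sequences $(\kappa_3,\kappa_{12})$ and $(\kappa_2,\kappa_1)$ give

$$
\begin{aligned}
F(\kappa_{123})&=D_3F(\kappa_{12})+D_0H+HD_0,\\
F(\kappa_{12})&=D_2D_1+D_0H'+H'D_0.
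\end{aligned}
$$

It remains to show that $D_0H$, $HD_0$, $D_3D_0H'$ and $D_3H'D_0$ vanish in column $y$.

The matrix $D_0$ consists of arrows of the first kind with no $\kappa$-chord. Every arrow of the first kind contains a $\rho$- or $\tau$-chord, and those ending at $y$ contain $\sigma_1$.

The domains counted by $H$ contain $R_3$. So on the two boundaries other than $\kappa$, the labels in $H$ begin with $\rho_1$, begin with $\tau_1$, or end with $\sigma_3$, as applicable. No chord of the same algebra can precede $\rho_1$ or $\tau_1$, or follow $\sigma_3$, in a nonzero product. Hence $D_0H=0$, and $HD_0$ vanishes in column $y$.

If $\kappa\ne\sigma$, the domains counted by $H'$ also contain $R_3$, and the same argument applies to $H'$. If $\kappa=\sigma$, then $D_0$ has no arrow into or out of $y$, while every arrow of $D_3$ ends at $y$. So $D_3D_0=0$, and $H'D_0$ vanishes in column $y$. ∎

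We apply the lemma three times, starting from (8)–(10).

**At $\rho$.** The paths are $v\to x\to w\to y$ and $w\to x\to w\to y$. The first adds $\rho_{123}(\sigma_3\tau_1+\sigma_{123}\tau_{123})$ to $V_\varnothing$, so $V_{\{\rho\}}=0$. The second adds $(1+\varepsilon)\rho_{123}\sigma_{123}\tau_1$ to $W_\varnothing$.

**At $\sigma$.** The paths are now $w\to y\to x\to y$ and $w\to y\to z\to y$. They add $\rho_1\sigma_{123}\tau_{123}$ and $\rho_{123}\sigma_{123}\tau_1$. With $\lambda=\lambda_0+\varepsilon$, we get

$$V_{\{\rho,\sigma\}}=0,\qquad W_{\{\rho,\sigma\}}=\theta_\lambda\tau_1,\qquad\text{where }\ \theta_\lambda=\rho_1\sigma_3+\lambda\rho_{123}\sigma_{123}.$$

**At $\tau$.** The paths are $v\to z\to w\to y$ and $w\to z\to w\to y$. They give

$$V=\theta_\lambda\tau_{123},\qquad W=\theta_\lambda\tau_1+\varepsilon\sigma_{12}\theta_\lambda\tau_{123}.$$

Substituting into (8), we find

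$$
\begin{aligned}
\delta w&=\rho_3\sigma_{12}x+\theta_\lambda\tau_1y+\varepsilon\sigma_{12}\,\delta v,\\
\delta x&=\rho_2\sigma_{12}v+\rho_2(w+\varepsilon\sigma_{12}v)+\sigma_1\tau_3y,\\
\delta z&=\tau_2(w+\varepsilon\sigma_{12}v)+\rho_3\sigma_1y.
\end{aligned}
$$

Replace the basis element $w$ by $w+\varepsilon\sigma_{12}v$. The differential becomes exactly (1), with $\theta_\lambda$ in place of $\theta$.

## 6. The last coefficient

To show that $\lambda=1$, we fill the torus $\tau$ along its base circle and compute the result in two ways.

Use the standard genus-one diagram of the solid torus. Its circle $\beta_0$ meets the continuation of $\alpha_2^\tau$ once and misses the continuation of $\alpha_1^\tau$. Its type A module has one generator $u$, in idempotent $\iota_1$. Apart from the unit, the nonzero operations are

$$m(u,\tau_2,\tau_{12},\dots,\tau_{12},\tau_1)=u,$$

with any number $\ge0$ of copies of $\tau_{12}$ (see [LOT1, Chapter 11]).

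**By the pairing theorem.** A periodic domain of $\mathcal H$ that avoids $\rho$ and $\sigma$ is zero, by the linear equations (3)–(5). So (F4) applies. The box tensor product has generators $u\otimes z$ and $u\otimes y$, which we call $z$ and $y$. The label $\tau_{12}$ does not occur in (1), and the only path with $\tau$-labels $\tau_2,\tau_1$ is $z\to w\to y$. We obtain the bimodule

$$K_\lambda:\qquad\delta z=(\rho_3\sigma_1+\rho_1\sigma_3+\lambda\rho_{123}\sigma_{123})\,y,\qquad\delta y=\rho_2\sigma_2\,z.$$

**By Heegaard moves.** In the glued diagram, cancel $\beta_0$ against the closed-up $\alpha_2^\tau$ by handleslides and a destabilization. This erases the intersections $b,d,e$. The closed-up $\alpha_1^\tau$ meets the $\beta$-circles only at $c\in\beta_1$ and $h\in\beta_3$. Slide $\beta_1$ over $\beta_3$ along it, and then cancel it against $\beta_3$. These moves avoid the basepoint arc from $\rho$ to $\sigma$.

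Their effect on (2) is to delete the middle row and splice the $\beta$-arcs that met it:

$$
a^+b^+,\ b^-c^+,\ h^+i^+\ \rightsquigarrow\ a^+i^+;\qquad
f^-e^+,\ e^-g^-\ \rightsquigarrow\ f^-g^-;\qquad
a^-d^+,\ d^-c^-,\ h^-i^-\ \rightsquigarrow\ a^-i^-.
$$

Together with $f^+g^+$, these are four parallel arcs. The three regions between them carry the chords $\rho_3\sigma_1$, $\rho_2\sigma_2$ and $\rho_1\sigma_3$. This is the standard diagram of the identity cobordism, whose bimodule is $K_1$ [LOT2, Proposition 10.1]. Hence $K_\lambda\simeq K_1$.

**Distinguishing $K_0$ from $K_1$.** Let $E$ be the right module $\iota_0\mathcal A/\rho_3\mathcal A$, with basis $\iota_0,\rho_1,\rho_{12},\rho_{123}$. Tensor $K_\lambda$ with a copy of $E$ over each of its two algebras. The result is an eight-dimensional complex with differential

$$
\rho_{12}z\mapsto\rho_{123}\sigma_1y,\qquad
\sigma_{12}z\mapsto\rho_1\sigma_{123}y,\qquad
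\rho_1\sigma_1y\mapsto\rho_{12}\sigma_{12}z,\qquad
z\mapsto\lambda\rho_{123}\sigma_{123}y,
$$

and zero on the other four basis elements. It is acyclic exactly when $\lambda=1$. Tensoring preserves homotopy equivalence, so $\lambda=1$. This proves the theorem. ∎

**Remark.** The quoted identity bimodule also follows quickly from the arguments of Lemmas 2 and 3. In its diagram, the idempotents allow only the three regions and their union. All four are rectangles in the cut-open disc, so each counts once with short chords. Every region meets both boundaries, so $D_0=0$ in Lemma 3. Allowing the long chord at $\rho$, and then at $\sigma$, adds $\rho_{123}\sigma_{123}$ once each. Its coefficient is therefore $1+1+1=1$.

## References

[H] J. Hanselman, *Bordered Heegaard Floer homology and graph manifolds*, Algebr. Geom. Topol. 16 (2016), 3103–3166. Numbering and the description of the proof follow the arXiv version, arXiv:1310.6696.

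[HW] J. Hanselman and L. Watson, *A calculus for bordered Floer homology*, Geom. Topol. 27 (2023), 823–924.

[L] A. S. Levine, *Knot doubling operators and bordered Heegaard Floer homology*, J. Topol. 5 (2012), 651–712.

[LOT1] R. Lipshitz, P. Ozsváth and D. Thurston, *Bordered Heegaard Floer homology*, Mem. Amer. Math. Soc. 254 (2018), no. 1216.

[LOT2] R. Lipshitz, P. Ozsváth and D. Thurston, *Bimodules in bordered Heegaard Floer homology*, Geom. Topol. 19 (2015), 525–724.

[LOT3] R. Lipshitz, P. Ozsváth and D. Thurston, *Computing $\widehat{HF}$ by factoring mapping classes*, Geom. Topol. 18 (2014), 2547–2681.

[Z] I. Zemke, *Bordered manifolds with torus boundary and the link surgery formula*, arXiv:2109.11520.
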